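\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\MS}{Mina\v{r}\'{\i}k and Sgall}
\newcommand{\Bricks}{\textsc{Bricks}}

\title{Speed-robust scheduling of bricks by weighing coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In speed-robust scheduling, $n$ jobs must be packed into bags before the
speeds of the $m$ machines become known. Afterwards each bag goes, as a whole,
to one machine. The packing is $\rho$-robust if, whatever the speeds, the bags
can be scheduled within $\rho$ times the optimal makespan of the individual
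jobs.

\MS{} proved that $1.6$-robustness is achievable for equal-size jobs and $m$
bags. Their proof combines two algorithms and relies on numerical tables and an
exhaustive computer check. We give a short proof that can be verified by hand.
It shows that one of their two algorithms suffices for all $n$ and $m$. A
weighting argument removes both parameters and leaves a single elementary
inequality.
\end{abstract}

\section{Introduction}

Speed-robust scheduling, defined by Eberle \textit{et al.}~\cite{eberle}, asks
how much is lost when jobs have to be grouped before the machines are known.
The scheduler first sees the jobs and the number of machines, and it forms a
limited number of groups, called bags. Only then does it learn the speeds and
distribute the bags. Its makespan is measured against a schedule that is free
to place every job separately. The model describes, for instance, work that
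must be bundled before it is sent to a shared computing facility.

The problem is nontrivial even for identical jobs. Good bag sizes are roughly
geometric, but they have to be integers, and the difficulty is to control the
rounding. For the best known algorithm this has so far required a computer. We
show how to do it with one double-counting argument.

\subsection{Formal definitions}

The first stage has as input the number of machines $m$, the number of bags
$b$, and the processing times of $n$ jobs. Its output is a partition of the
jobs into at most $b$ bags. In the second stage we learn speeds
$s_1,\dots,s_m\ge0$, at least one of them positive, and map the bags to
machines of positive speed. A machine of speed $s_i$ that receives total
processing time $L$ finishes at time $L/s_i$. The latest finishing time is the
makespan.

We write $C^*_{\max}$ for the least makespan attainable when the jobs are
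assigned one by one. A first-stage algorithm is \emph{$\rho$-robust} if, for
every input and all speeds, its bags have an assignment of makespan at most
$\rho\,C^*_{\max}$. Following~\cite{eberle}, jobs of equal size are called
\emph{bricks} and infinitesimal jobs are called \emph{sand}. Throughout the
paper $b=m$.

\subsection{Previous results}

Stein and Zhong~\cite{stein} initiated the subject with the case of speeds in
$\{0,1\}$. For arbitrary speeds, Eberle \textit{et al.}~\cite{eberle} found the
optimal factor for sand, which tends to $e/(e-1)\approx1.58$ as $m$ grows and
is a lower bound for bricks as well. They also obtained the factors $1.8$ for
bricks and $2-1/m$ for arbitrary jobs. Later variants include predicted
speeds~\cite{balkanski} and the total completion time objective~\cite{buchem}.

The closest work is that of \MS~\cite{ms}, who lowered the factor for bricks to
$1.6$. Theirs is the only proof of this bound known to us, and it has three
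parts. For $n/m\ge60$ they use an algorithm for small jobs, derived from the
one for sand. For $n/m<60$ they introduce Algorithm \Bricks{}, which pays for
bags with coins. If $m\ge144$, they compare it with a fractional version,
using tables of rounding errors and of the breakpoints of a piecewise linear
function. The remaining instances, more than $600\,000$ of them, are checked by
a program.

\subsection{Our results}

We prove that \Bricks{} is $1.6$-robust for all $n$ and $m$
(Theorem~\ref{thm-main}). This gives the main theorem of~\cite{ms} without a
second algorithm, fractional solutions, tables, or a computer. Apart from one
general estimate, the only cases to check are $1\le1$,
$\frac23+\frac14\le1$ and $\frac12+\frac15+\frac16\le1$.

The algorithm, its coins, and the second-stage argument are due to \MS; we
reproduce them in full, so that no result of~\cite{ms} is assumed. Their
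fractional analysis also groups the coins into blocks of $m$, as we do. Weight
functions are a classical tool in bin packing, see
e.g.~\cite{johnson,lee}. Our contribution is Section~\ref{sec-weights}: a
weighting of the coins, determined by the \emph{smallest} bag, and the bound on
its total.

\paragraph{Structure of the paper.}
Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-bricks} describes the
algorithm and proves the theorem.

\section{Preliminaries}
\label{sec-prelim}

After scaling, every job has processing time $1$. We write $y^+=\max\{y,0\}$
and, for an integer $z\ge0$,
\[
  h(z)=\lfloor0.6z\rfloor,\qquad\text{so that}\qquad
  \lfloor1.6z\rfloor=z+h(z).
\]
The function $h$ is non-decreasing, and its values at $z=1,\dots,7$ are
$0,1,1,2,3,3,4$. It behaves like $0.6z-0.4$ on average, in the following sense.

\begin{observation}
\label{obs-rounding}
Let $\delta(z)=0.6z-0.4-h(z)$. For all integers $N>k\ge0$,
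\[
  \sum_{z=k+1}^{N}\frac{\delta(z)}{z}\le\frac{0.4}{k+1}\,.
\]
\end{observation}

\begin{proof}
The sequence $\delta(1),\delta(2),\dots$ repeats the values
$0.2,\,-0.2,\,0.4,\,0,\,-0.4$. Its prefix sums therefore repeat the values
$0.2,\,0,\,0.4,\,0.4,\,0$, and so $D_r=\delta(k+1)+\dots+\delta(r)\le0.4$ for
every $r>k$. Summation by parts gives
\[
  \sum_{z=k+1}^{N}\frac{\delta(z)}{z}
  =\sum_{r=k+1}^{N-1}D_r\Bigl(\frac1r-\frac1{r+1}\Bigr)+\frac{D_N}{N}
  \le\frac{0.4}{k+1}\,.\qedhere
\]
\end{proof}

\section{Bricks}
\label{sec-bricks}

Two things have to be shown about the bags: that they have room for all the
jobs (Section~\ref{sec-weights}), and that they can be scheduled for any speeds
(Section~\ref{sec-second}).

\subsection{First stage algorithm \Bricks}

Think of an optimal schedule as placing one coin on a machine for each job that
the machine runs. We do not know where the coins are. However, if $c$ of them
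remain, then some machine holds at least $z=\lceil c/m\rceil$, and these $z$
coins can buy a bag of size $\lfloor1.6z\rfloor$. The algorithm makes this
purchase $m$ times.

\begin{algorithm}[ht]
\caption{\Bricks{} (\MS~\cite{ms}, with $b=m$ and $\rho=1.6$)}
\begin{algorithmic}
\State \textbf{Input}: $n$ and $m$
\State $c_0\gets n$
\For{$j\gets1$ to $m$}
  \State $z_j\gets\lceil c_{j-1}/m\rceil$ \Comment{cost of bag $j$}
  \State $a_j\gets z_j+h(z_j)$ \Comment{size of bag $j$}
  \State $c_j\gets c_{j-1}-z_j$ \Comment{coins still unspent}
\EndFor
\State \Return $a_1,\dots,a_m$
\end{algorithmic}
\end{algorithm}

Since $\lceil c/m\rceil\le c$ for every integer $c\ge0$, we have
$c_0\ge\dots\ge c_m\ge0$ and $z_1\ge\dots\ge z_m\ge0$. The algorithm
\emph{succeeds} if $\sum_j a_j\ge n$. In that case we distribute the jobs
arbitrarily, with at most $a_j$ of them in bag $j$.

Call $h(z_j)$ the \emph{bonus} of bag $j$. The costs add up to $n-c_m$, so the
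algorithm succeeds exactly when the bonuses make up for the unspent coins:
\begin{equation}
\label{eq-goal}
  \sum_{j=1}^m h(z_j)\ge c_m\,.
\end{equation}
For example, with $n=17$ and $m=4$ the costs are $5,3,3,2$ and the sizes are
$8,4,4,3$. Four coins are left, and the bonuses add up to six.

\subsection{Weights of coins}
\label{sec-weights}

Number the coins $1,\dots,n$ and spend them from the highest number down. The
\emph{level} of coin $i$ is $\lceil i/m\rceil$. Each level contains at most $m$
coins, and the cost of a bag is the level of the highest coin paid for it.

Let $\mu$ be the size of the last bag. We want weights under which an unspent
coin weighs $1$ and the coins paid for a bag of cost $z$ weigh at least
$\mu-h(z)$ together. If all the coins weigh at most $m\mu$,
then~\eqref{eq-goal} will follow. This suggests the next definition, where $k$
stands for the cost of the last bag.

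\begin{definition}
For an integer $k\ge1$, let $\mu=k+h(k)=\lfloor1.6k\rfloor$. The \emph{weight}
of level $z\ge1$ is
\[
  w_k(z)=
  \begin{cases}
    1 & \text{if } z\le k,\\[2pt]
    (\mu-h(z))^+/z & \text{if } z\ge k.
  \end{cases}
\]
\end{definition}

The two expressions agree at $z=k$, and $h$ is non-decreasing. Hence $w_k$ is
non-negative and non-increasing. The next lemma, which involves neither $n$ nor
$m$, bounds its sum. The underlying reason is that $\ln(8/3)<1$, which is
another way of writing $1.6>e/(e-1)$.

\begin{lemma}
\label{lem-sum}
For every integer $k\ge1$ we have $\sum_{z\ge1}w_k(z)\le\mu$.
\end{lemma}

\begin{proof}
For $k=1,2,3$ the claim reads
\[
  1\le1,\qquad 2+\tfrac23+\tfrac14\le3,\qquad
  3+\tfrac12+\tfrac15+\tfrac16\le4.
\]
Now let $k\ge4$, so that $\mu\ge6$. Put
\[
  x=\frac{\mu+0.4}{1.6}\ge4,\qquad d=k+\frac12-x,\qquad
  f(y)=\frac{1.6x}{y}-0.6\quad(y>0).
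\]
From $1.6k-0.8\le\mu\le1.6k$ we get $\frac14\le d\le\frac34$. The function $f$
is convex and decreasing, with $f(x)=1$, $f'(x)=-1.6/x$ and $f(8x/3)=0$.

Let $N$ be the last level of positive weight; note that $N>k$. For $k<z\le N$
we have $w_k(z)=f(z)+\delta(z)/z$. By convexity, $f(z)$ is at most the integral
of $f$ over $[z-\frac12,z+\frac12]$. Using Observation~\ref{obs-rounding} for
the terms $\delta(z)/z$, we obtain
\begin{equation}
\label{eq-integral}
  \sum_{z\ge1}w_k(z)
  \le k+\int_{k+1/2}^{N+1/2}f(y)\,dy+\frac{0.4}{k+1}
  \le k+\int_{x+d}^{8x/3}f(y)\,dy+\frac{0.4}{k+1}\,.
\end{equation}
The second step holds because $f$ is positive below $8x/3$ and negative above
it. Direct integration, and the fact that $f$ lies above its tangent at $x$,
give respectively
\[
  \int_x^{8x/3}f(y)\,dy=(\mu+0.4)\ln\frac83-x
  \qquad\text{and}\qquad
  \int_x^{x+d}f(y)\,dy\ge d-\frac{0.8d^2}{x}\ge d-\frac{0.45}{x}\,.
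\]
We substitute these into~\eqref{eq-integral} and use $x+d=k+\frac12$:
\[
  \sum_{z\ge1}w_k(z)
  \le(\mu+0.4)\ln\frac83-\frac12+\frac{0.45}{x}+\frac{0.4}{k+1}\,.
\]
Since $\ln(8/3)<0.981$ and $\mu\ge6$, the first term is at most
$\mu+0.4-0.019\cdot6.4<\mu+0.3$. Since $x\ge4$ and $k\ge4$, the last two terms
add up to less than $0.2$. The total is thus less than $\mu$.
\end{proof}

\begin{theorem}
\label{thm-first}
Algorithm \Bricks{} succeeds for all $n$ and $m$.
\end{theorem}

\begin{proof}
If $c_m=0$, then~\eqref{eq-goal} is trivial. Otherwise let $k=z_m\ge1$ and
$\mu=k+h(k)$, and give each coin of level $z$ the weight $w_k(z)$. Let $W$ be
the total weight of the $n$ coins.

The unspent coins $1,\dots,c_m$ have levels at most
$\lceil c_{m-1}/m\rceil=k$, so each of them weighs $1$. Bag $j$ is paid for
with the $z_j$ coins $c_j+1,\dots,c_{j-1}$, whose levels are at most $z_j$. As
$w_k$ is non-increasing and $z_j\ge k$, these coins together weigh at least
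$z_jw_k(z_j)\ge\mu-h(z_j)$. On the other hand, no level has more than $m$
coins. With Lemma~\ref{lem-sum} we conclude that
\[
  c_m+\sum_{j=1}^m\bigl(\mu-h(z_j)\bigr)\;\le\;W\;\le\;
  m\sum_{z\ge1}w_k(z)\;\le\;m\mu\,.
\]
Cancelling $m\mu$ leaves~\eqref{eq-goal}.
\end{proof}

\subsection{Second stage}
\label{sec-second}

It remains to justify the picture of coins on machines. The argument is the one
from~\cite{ms}.

\begin{theorem}
\label{thm-second}
For any speeds, the bags of \Bricks{} have an assignment of makespan at most
$1.6\,C^*_{\max}$.
\end{theorem}

\begin{proof}
Fix an optimal schedule of the individual jobs and let $\ell_i$ be the number
of jobs it runs on machine $i$. Then $\sum_i\ell_i=n$ and
$\ell_i\le s_iC^*_{\max}$. Put $\ell_i$ coins on machine $i$, and process the
bags in the order $j=1,\dots,m$, ignoring those of cost $0$, which are empty.

When bag $j$ is reached, the machines hold $c_{j-1}$ coins in total. Each holds
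an integral number, so one of them holds at least
$\lceil c_{j-1}/m\rceil=z_j$. Assign the bag to this machine and remove $z_j$
of its coins, leaving $c_j$ in total.

Bag $j$ contains at most $1.6z_j$ jobs, and machine $i$ pays at most $\ell_i$
coins overall. It therefore receives at most
$1.6\,\ell_i\le1.6\,s_iC^*_{\max}$ jobs. In particular, a machine of speed $0$
has no coins and receives no bag.
\end{proof}

By Theorem~\ref{thm-first} the bags hold all the jobs, so
Theorem~\ref{thm-second} yields the main result.

\begin{theorem}
\label{thm-main}
For bricks and $b=m$, Algorithm \Bricks{} is $1.6$-robust for all $n$ and $m$.
\qed
\end{theorem}

\section*{Conclusions}

The constant $1.6$ cannot be lowered in this algorithm: \MS~\cite{ms} observed
that with any smaller multiplier its bags are too small for $n=45$ and $m=9$.
The same obstruction is visible in Lemma~\ref{lem-sum}. With a multiplier just
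below $1.6$, the value $h(5)$ drops to $2$, and the sum for $k=2$ becomes
$2+\frac23+\frac14+\frac15>3$. To our knowledge, it is still open where the
optimal factor for bricks lies between $e/(e-1)$ and $1.6$.

\end{document}
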